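\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1}.}

\title[A short proof of the DCC for volumes of foliations]
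{A short proof of the DCC for volumes of foliations birationally bounded by algebraically integrable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan showed that the volumes of log canonical foliated triples with coefficients in a DCC set satisfy the DCC, provided that the triples are birationally bounded by algebraically integrable families. We give a short proof of this theorem which needs neither the minimal model program for foliations nor semistable reduction. On a fixed birational model, the log canonical rings turn out to be well-quasi-ordered by inclusion. In a family, the invariance of relative volumes follows by applying the ordinary invariance of log plurigenera to fibre powers and restricting to the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. A set of real numbers satisfies the DCC if it contains no infinite strictly decreasing sequence.

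Much of the boundedness theory of varieties of log general type rests on the following theorem of Hacon, McKernan and Xu, which extends work of Alexeev on surfaces \cite{Ale94}.

\begin{introthm}[{\cite[Theorem 1.3]{HMX14}}]
The volumes $\vol(X,K_X+\Delta)$ of the projective lc pairs of a given dimension, with coefficients in a given DCC set, satisfy the DCC.
\end{introthm}

This paper concerns its counterpart for foliations.

\medskip
\noindent\textbf{Volumes of Algebraically Integrable Foliations.}
The guiding problem was raised for surfaces by Hacon and Langer, and in any dimension by Cascini. It is also attributed to Pereira.

\begin{ques}[{\cite[Question 4]{HL21}, \cite[Section 3]{Cas21}}]
In a fixed dimension, do the volumes of foliations of general type with canonical singularities satisfy the DCC?
\end{ques}

For algebraically integrable foliations, Han, Jiao, Li and Liu \cite{HJLL24} proved discreteness results in terms of the rank and the volume of a general leaf. Spicer and Tasin \cite{ST26} treat rank one foliations on log homogeneous varieties. Our purpose is to reprove the following theorem of Fan, whose model for pairs is \cite[Theorem 1.9]{HMX13}.

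\begin{thm}[{\cite[Theorem 1.2]{Fan25}}]\label{main}
Let $I\subset\bR^{\ge0}$ satisfy the DCC, and let $\CS$ be a set of lc algebraically integrable foliated triples $(Y,\CG,C)$ with coefficients in $I$. If $\CS$ is birationally bounded by algebraically integrable families (Definition \ref{def:bdd}), then
\[
\{\vol(Y,K_\CG+C)\mid (Y,\CG,C)\in\CS\}
\]
satisfies the DCC.
\end{thm}

We keep the outline of \cite{HMX13} and \cite{Fan25}: treat one birational model, on which only toroidal valuations matter, and then move every triple to a single fibre of the family. The arguments for both parts are different.

For a fixed model, Fan adapts \cite[Proposition 4.2]{Bir21}. That proof uses ACSS models, the foliated minimal model program and foliated adjunction \cite{CHLX23}, a limiting b-divisor, and an induction on a four-term weight. We observe instead that each log canonical ring is cut out of one fixed ring by finitely many monomial vanishing conditions. An order-theoretic lemma then shows that, in any infinite sequence of these rings, some ring is \emph{contained} in a later one (Proposition \ref{fixed}). The lemma is a variant of Maclagan's theorem on monomial ideals \cite{Mac01}, which Musta\c{t}\u{a} and Nakamura \cite{MN18} have applied to minimal log discrepancies.

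\medskip
\noindent\textbf{Deformation Invariance of Volumes.}
Siu's invariance of plurigenera \cite{Siu98} was extended to log smooth families of pairs in \cite[Theorem 1.8]{HMX13}. We need a statement in which the canonical divisor is replaced by a relative one.

\begin{thm}\label{inv}
Let $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ be a toroidal family over $T$ (Definition \ref{def:family}), and put $\Lambda=K_X+\Sigma_X-f^*(K_Z+\Sigma_Z)$. Let $A$ be an $\bR$-divisor with $0\le A\le\Sigma_X^h$, where $\Sigma_X^h$ is the part of $\Sigma_X$ horizontal over $Z$. Then $\vol(X_t,\Lambda_t-A_t)$ is the same for all closed points $t\in T$.
\end{thm}

If $f$ is semistable and $A=\Sigma^h_X-B$, then $\Lambda-A=K_{X/Z}+B$, and we recover \cite[Theorem 1.3]{Fan25}. Fan's proof runs minimal model programs in families and proves a new extension theorem for divisors interpolating between $K_X$ and $K_{X/Z}$. Ours borrows Viehweg's fibre product trick \cite{Vie83}. On the $k$-th fibre power of $X$ over $Z$, the absolute and relative log canonical divisors differ by a single copy of $K_Z+\Sigma_Z$, however large $k$ is. We extend sections there by the absolute theorem and restrict them to the diagonal. Thus a product of $k$ relative sections extends after a twist independent of $k$, and such a twist does not affect the volume.

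Theorem \ref{inv} does not require $f$ to be flat or to have reduced fibres. For this reason birational toroidalization is enough for Theorem \ref{main}, and we never pass to finite covers of the triples.

Besides standard facts on volumes and toroidal geometry, we quote four results: the absolute invariance of log plurigenera, Fujita approximation, toroidalization (Theorems \ref{hmx}, \ref{fujita} and \ref{adk}), and Higman's lemma. We use no result of \cite{Fan25} and no earlier theorem on the DCC of volumes.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} fixes conventions and states the geometric results that we quote. Section \ref{sec:fixed} deals with a fixed birational model. Section \ref{sec:inv}, which is independent of it, contains the proof of Theorem \ref{inv}. Theorem \ref{main} is deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

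Varieties are irreducible and quasi-projective, and $0\in\bN$. Our terminology for pairs is that of \cite{KM98}.

\subsection{Notation and volumes}

\begin{nota}
A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibres. Given a contraction $X\to Z$, a prime divisor over $X$ is \emph{horizontal} if its centre dominates $Z$, and \emph{vertical} otherwise. For an $\bR$-divisor $D$, we write $D^h$ for its horizontal part, $\mu_PD$ for its coefficient along $P$, and $D\wedge D'$ for the coefficientwise minimum. A subscript $t$ denotes restriction to the fibre over a closed point $t$.

A \emph{couple} $(X,\Sigma_X)$ will always be a smooth variety with a reduced simple normal crossings divisor. Its \emph{strata} are the irreducible components of the intersections of one or more components of $\Sigma_X$. A pair $(X,\Delta)$ is \emph{log smooth over} $T$ if $(X,\Supp\Delta)$ is a couple, and $X$ and all the strata are smooth over $T$.

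We put $H^0(X,D)=H^0(X,\CO_X(\lfloor D\rfloor))$. For $G\ge0$, sections of $D-G$ are regarded as sections of $D$ vanishing along $G$. If $X$ is normal and projective of dimension $n$, then $\vol(X,D)=\limsup_m n!\,h^0(X,mD)/m^n$. On a smooth variety this is a continuous function of $D$; see \cite[Section 2.2.C]{Laz04} and \cite{FKL16}.
\end{nota}

\begin{thm}[{\cite[Theorem 1.8, (1) and (3)]{HMX13}}]\label{hmx}
Let $W\to T$ be a contraction to a smooth variety, and let $(W,\Delta)$ be log smooth over $T$ with coefficients in $[0,1)$. Let $m$ be a positive integer with $m\Delta$ integral. If $K_{W_t}+\Delta_t$ is big for one $t\in T$, then it is big for all $t$, and $h^0(W_t,m(K_{W_t}+\Delta_t))$ does not depend on $t$.
\end{thm}

\begin{thm}[Fujita approximation, {\cite[Theorem 11.4.4]{Laz04}}]\label{fujita}
Let $L$ be a $\bQ$-divisor on a smooth projective $n$-fold $X$, and let $0<v<\vol(X,L)$. There is a birational morphism $\nu\colon X'\to X$ from a normal projective variety such that $\nu^*L=N+E$, where $N$ and $E$ are $\bQ$-divisors, $N$ is ample, $E\ge0$ and $N^n>v$.
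\end{thm}

\subsection{Toroidal geometry and toroidalization}

\begin{defn}[Toroidal morphism]\label{def:toroidal}
Let $(X,\Sigma_X)$ and $(Z,\Sigma_Z)$ be couples. A morphism $f\colon X\to Z$ with $f^{-1}(\Sigma_Z)\subset\Sigma_X$ is \emph{toroidal} if
\[
f^*\Omega^1_Z(\log\Sigma_Z)\longrightarrow\Omega^1_X(\log\Sigma_X)
\]
is injective with locally free cokernel. We denote the cokernel by $\Omega_f$ and put
\[
\Lambda_f=K_X+\Sigma_X-f^*(K_Z+\Sigma_Z),\qquad\text{so that}\qquad\CO_X(\Lambda_f)=\det\Omega_f .
\]
\end{defn}

This condition says that $f$ is smooth in the sense of logarithmic geometry \cite[(3.12)]{Kat89}. It holds for a dominant morphism given by monomials in suitable local coordinates, which is the meaning of ``toroidal'' in \cite{ADK13}.

\begin{rem}\label{basic}
Compositions of toroidal morphisms are toroidal. We also note the following.
\begin{enumerate}
\item The values at $x\in X$ of logarithmic vector fields form the tangent space of the smallest stratum through $x$ (of $X$, if $x\notin\Sigma_X$). So when $\Sigma_Z=0$, the morphism $f$ is toroidal exactly when $(X,\Sigma_X)$ is log smooth over $Z$. For any toroidal $f$, therefore, $(X,\Sigma_X)$ is log smooth over $Z\setminus\Sigma_Z$, and a stratum dominates $Z$ exactly when it is not contained in $f^{-1}(\Sigma_Z)$.
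\item Let $\pi\colon X'\to X$ be the blow-up of a stratum, and let $\Sigma_{X'}=\pi^{-1}(\Sigma_X)$. Then $\Omega^1_{X'}(\log\Sigma_{X'})=\pi^*\Omega^1_X(\log\Sigma_X)$. Hence if $f$ is toroidal, so is $f\pi$, and $\Lambda_{f\pi}=\pi^*\Lambda_f$.
\end{enumerate}
\end{rem}

\begin{nota}[Toroidal divisors]\label{monomial}
Let $(X,\Sigma_X=D_1+\dots+D_q)$ be a couple and $E$ a prime divisor over $X$. The log discrepancy $\ell(E)=1+a(E,X,\Sigma_X)$ lies in $\bN$. We call $E$ \emph{toroidal} if $\ell(E)=0$, and define its \emph{weight} to be $w(E)=(\ord_ED_1,\dots,\ord_ED_q)\in\bN^q$.

Toroidal divisors have the following standard description \cite[Sections 3.1 and 5.1]{JM12}. By taking centre and weight, they correspond bijectively to the pairs $(S,w)$ where $S$ is a stratum, $w\in\bN^q$ is primitive, and $w_l>0$ exactly when $S\subset D_l$. The valuation $\ord_E$ is monomial: one expands a function at the generic point of $S$ as a power series in local equations of the $D_l\supset S$, and takes the least $w$-degree of a monomial that occurs. In particular, if $E$ and $E'$ are toroidal with the same centre and $s$ is a regular section of a line bundle on $X$, then
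\begin{equation}\label{eq:mono}
w(E)\le w(E')\text{ coordinatewise}\quad\Longrightarrow\quad\ord_E(s)\le\ord_{E'}(s).
\end{equation}
A divisor over $X$ is reached by repeatedly blowing up its centre \cite[Lemma 2.45]{KM98}. So any finite set of toroidal divisors appears on a model obtained by successive blow-ups of strata.
\end{nota}

\begin{thm}[Toroidalization, {\cite[Theorem 2.1]{AK00}, \cite[Theorem 1.1]{ADK13}}]\label{adk}
Let $f\colon X\to Z$ be a contraction and $B\subsetneq X$ a closed subset. There are projective birational morphisms $X'\to X$ and $Z'\to Z$, and a toroidal contraction $f'\colon(X',\Sigma_{X'})\to(Z',\Sigma_{Z'})$ lifting $f$, such that $X'\setminus\Sigma_{X'}$ maps isomorphically onto an open subset of $X\setminus B$.
\end{thm}

\subsection{Foliations}

\begin{defn}
A \emph{foliation} on a normal variety $Y$ is a saturated subsheaf $\CG\subset T_Y$ closed under the Lie bracket. Its canonical divisor is given by $\CO_Y(-K_\CG)\cong\det\CG$. It determines a foliation on every normal birational model of $Y$. The foliation \emph{induced} by a dominant map $Y\bir Z$ consists of the vector fields that annihilate $\bC(Z)$. Foliations of this form are \emph{algebraically integrable}.

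For a prime divisor $E$ on a normal model of $Y$, put $\epsilon(E)=0$ if the foliation preserves the ideal of $E$ (that is, $E$ is \emph{invariant}), and $\epsilon(E)=1$ if not. A \emph{foliated triple} $(Y,\CG,C)$ is given by a foliation and an $\bR$-divisor $C\ge0$ with $K_\CG+C$ $\bR$-Cartier. Whenever its volume is considered, $Y$ is understood to be projective. For a projective birational morphism $h\colon Y'\to Y$ with $Y'$ normal, write $K_{\CG'}+C'=h^*(K_\CG+C)$ and $a(E,\CG,C)=-\mu_EC'$. The triple is \emph{lc} if $a(E,\CG,C)\ge-\epsilon(E)$ for every $E$ over $Y$.
\end{defn}

\begin{rem}\label{eps}
For the foliation induced by a contraction $X\to Z$, the invariant divisors are the vertical ones. Indeed, if $E$ is vertical with local equation $x$, then some element of $\bC(Z)$ equals $ux^e$, with $e>0$ and $u$ a unit at the generic point of $E$. A vector field $\partial$ annihilating it satisfies $e\,\partial x/x=-\partial u/u$, so it preserves $(x)$. A horizontal $E$ gives a divisor on a model of the generic fibre, where the foliation is the whole tangent sheaf.
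\end{rem}

\begin{rem}
The definition of lc printed in \cite{Fan25} asks only that $a(E,\CG,C)\ge-1$ for all $E$. This makes no difference to Theorem \ref{main}. Suppose that an invariant divisor $E$ has discrepancy $-b<0$ and that $\dim Y\ge2$. Near a general point of $E$, choose coordinates with $\CG=\langle\partial_{x_1},\dots,\partial_{x_r}\rangle$, $0\le r<n$, and $E=\{x_n=0\}$. The blow-up of $\{x_1=x_n=0\}$ with weights $(1,k)$ has discrepancy at most $1-kb$, which is less than $-1$ for large $k$. So the two conditions can differ only for the zero foliation on a curve. There the volume is $\deg C$, and finite sums of elements of $I$ satisfy the DCC.
\end{rem}

\section{DCC of volumes on a fixed birational model}\label{sec:fixed}

Throughout this section $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is a toroidal contraction of projective couples, $\CF$ is the induced foliation, $\Lambda=\Lambda_f$ and $n=\dim X$. We fix a DCC set $I\subset\bR^{\ge0}$ containing $0$.

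\begin{defn}\label{def:marking}
A projective foliated triple $(Y,\CG,C)$ is \emph{modelled on $f$} if we are given a birational map $\phi\colon Y\bir X$ with $\phi_*\CG=\CF$, such that $\Sigma_X$ contains $\Supp\phi_*C$ and all $\phi^{-1}$-exceptional divisors.

A \emph{marking} of $f$ is a finite set $\bc$ of pairs $(E,c)$, where the $E$ are distinct horizontal toroidal divisors over $X$ and $c\in I\cap[0,1]$. We put
\[
R_m(\bc)=\{s\in H^0(X,m\Lambda)\mid \ord_E(s)\ge m(1-c)\text{ for all }(E,c)\in\bc\}
\]
and $\vol(\bc)=\limsup_m n!\dim R_m(\bc)/m^n$. The set of all the numbers $\vol(\bc)$ is denoted by $\CV(f,I)$.
\end{defn}

\begin{lem}\label{sections}
Let $(Y,\CG,C)$ be an lc foliated triple with coefficients in $I$, modelled on $f$. There is a marking $\bc$ with $H^0(Y,m(K_\CG+C))=R_m(\bc)$ for all $m\ge1$. In particular, $\vol(Y,K_\CG+C)\in\CV(f,I)$.
\end{lem}

\begin{proof}
Let $\bc$ consist of the pairs $(P,\mu_PC)$, where $P$ runs over the prime divisors on $Y$ that are horizontal and toroidal over $X$. Each such $P$ is $\phi$-exceptional or corresponds to a component of $\Sigma_X$, so there are finitely many. Also $\mu_PC\le1$, since the triple is lc. Hence $\bc$ is a marking.

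\step{1} We first compare two orders of vanishing. Let $r$ be the rank of $\CF$ and $\omega=\Omega^r_{\bC(X)/\bC(Z)}$. An element $s\ne0$ of $\omega^{\otimes m}$ is a rational section of $m\Lambda$. It is also a rational section of $mK_{\CF'}$ on every normal birational model $(X',\CF')$. For a prime divisor $E\subset X'$, let $\ord_E(s)$ be its order as a section of the pullback of $m\Lambda$, and let $\lambda_E(s)$ be its order as a section of $m(K_{\CF'}+\epsilon(E)E)$. Both depend only on the valuation, and
\begin{equation}\label{eq:orders}
\lambda_E(s)=\ord_E(s)+m\,\alpha(E),
\end{equation}
where $\alpha(E)$ is the value of $\lambda_E$ on a local generator of $\CO_X(\Lambda)$ at the centre of $E$. We claim:
\begin{enumerate}
\item[(a)] if $E$ is horizontal, then $\alpha(E)=\ell(E)$;
\item[(b)] if $E$ is vertical, then $\alpha(E)\ge0$, with equality if $E$ is a divisor on $X$.
\end{enumerate}
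Statement (a) can be checked over the generic point of $Z$. There $K_{\CF'}=K_{X'}$ and $\Lambda=K_X+\Sigma_X$, so it is the definition of the log discrepancy.

For (b), work at the generic point of $E$. As $E$ is invariant (Remark \ref{eps}), $\CF'$ is a saturated submodule, hence a direct summand, of both $T_{X'}$ and $T_{X'}(-\log E)$. So $\Omega^r_{X'}$ and $\Omega^r_{X'}(\log E)$ both have image $\CO_{X'}(K_{\CF'})$ in $\omega$. On the other hand, $\CO_X(\Lambda)$ is the image of $\Omega^r_X(\log\Sigma_X)$. Logarithmic forms pull back to logarithmic forms, so $\alpha(E)\ge0$. If $E\subset X$, then near its generic point $\Omega^r_X(\log\Sigma_X)$ is either $\Omega^r_X$ or $\Omega^r_X(\log E)$, so $\alpha(E)=0$.

\step{2} We prove the two inclusions. By definition, $s\in H^0(Y,m(K_\CG+C))$ if and only if
\begin{equation}\label{eq:onY}
\lambda_P(s)\ge m(\epsilon(P)-\mu_PC)\quad\text{for every prime divisor }P\subset Y.
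\end{equation}

Let $s\in R_m(\bc)$. Then $\ord_P(s)\ge0$ for all $P$, and we check \eqref{eq:onY} using \eqref{eq:orders}. For $P$ vertical it follows from (b). For $P$ horizontal and not toroidal it follows from (a), since $\ell(P)\ge1$. For $P$ horizontal and toroidal it is one of the conditions defining $R_m(\bc)$.

Conversely, assume \eqref{eq:onY}. By (a), $s$ satisfies the vanishing conditions imposed by $\bc$. It remains to see that $\ord_E(s)\ge0$ for every prime divisor $E\subset X$. Pulling back the effective divisor $\operatorname{div}(s)+mC$ and using that the triple is lc, we get $\lambda_E(s)\ge0$. This suffices if $\alpha(E)=0$. Otherwise $E$ is horizontal, $E\not\subset\Sigma_X$ and $\alpha(E)=1$. Since the triple is modelled on $f$, such an $E$ is a divisor on $Y$ with $\mu_EC=0$. Then \eqref{eq:onY} gives $\lambda_E(s)\ge m$, as required.
\end{proof}

A partially ordered set is \emph{well-quasi-ordered} if every infinite sequence in it has terms $x_i\le x_j$ with $i<j$. A finite product of well-ordered sets, ordered coordinatewise, has this property: pass to a non-decreasing subsequence in each coordinate in turn. We use Higman's lemma \cite{Hig52} in the following form.
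\begin{quote}
\emph{If $\beta_1,\beta_2,\dots$ are finite subsets of a well-quasi-ordered set, then there are $i<j$ such that each element of $\beta_i$ is $\le$ some element of $\beta_j$.}
\end{quote}
In the next lemma the quantifiers are the other way round. For $J=\bN$ it amounts to Maclagan's theorem \cite{Mac01}. Order-theoretic arguments of the kind below are known in that setting; see \cite{AP04}.

\begin{lem}\label{wqo}
Let $J$ be a well-ordered set, and let $F_1,F_2,\dots$ be finite subsets of $J^d$. Then there are $i<j$ such that each element of $F_j$ is $\ge$ some element of $F_i$.
\end{lem}

\begin{proof}
Let $\bar J=J\cup\{\infty\}$. The \emph{box} with corner $b\in\bar J^d$ is $\{x\in J^d\mid x_l<b_l\text{ for all }l\}$. Finite intersections of boxes are boxes. Therefore
\[
G_i=\{x\in J^d\mid x\not\ge y\text{ for all }y\in F_i\}=\bigcap_{y\in F_i}\,\bigcup_{l=1}^d\,\{x\mid x_l<y_l\}
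\]
is a finite union of boxes. Higman's lemma, applied to the sets of their corners, gives $i<j$ with $G_i\subset G_j$. Since $F_j$ is disjoint from $G_j$, it is disjoint from $G_i$.
\end{proof}

\begin{prop}\label{fixed}
For any sequence of markings $\bc_1,\bc_2,\dots$ of $f$, there are $i<j$ such that $R_m(\bc_i)\subset R_m(\bc_j)$ for all $m$. In particular, $\CV(f,I)$ satisfies the DCC.
\end{prop}

\begin{proof}
The set $J=I\cup\bN$ is well ordered. For a toroidal divisor $E$, let $e(E)$ be the vector, indexed by the strata, with entry $1$ at the centre of $E$ and $0$ elsewhere. Apply Lemma \ref{wqo} to
\[
F_i=\{(e(E),w(E),c)\mid(E,c)\in\bc_i\}.
\]
We obtain $i<j$ such that for each $(E',c')\in\bc_j$ there is $(E,c)\in\bc_i$ with the same centre, with $w(E)\le w(E')$ and with $c\le c'$. If $s\in R_m(\bc_i)$, then \eqref{eq:mono} gives
\[
\ord_{E'}(s)\ge\ord_E(s)\ge m(1-c)\ge m(1-c').
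\]
Thus $s\in R_m(\bc_j)$. It follows that $\vol(\bc_i)\le\vol(\bc_j)$, so no sequence in $\CV(f,I)$ is strictly decreasing.
\end{proof}

\section{Deformation invariance of relative volumes}\label{sec:inv}

This section proves Theorem \ref{inv}. We begin by constructing smooth models of fibre powers.

\begin{lem}\label{powers}
Let $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ be a toroidal contraction, $U=X\setminus\Sigma_X$, and $k\ge1$. There are a toroidal contraction $g\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$ and $Z$-morphisms $p_1,\dots,p_k\colon W\to X$ such that
\begin{enumerate}
\item $\Sigma_W=\bigcup_jp_j^{-1}(\Sigma_X)$, and the $p_j$ identify $W\setminus\Sigma_W$ with $U\times_Z\dots\times_ZU$;
\item $\Lambda_g\sim\sum_jp_j^*\Lambda_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $X$ and $Z$ the log structures defined by their boundaries. Let $\overline W$ be the $k$-fold fibre product of $X$ over $Z$ in the category of fine saturated log schemes. We use its standard properties \cite[III.2.1, IV.1.2, IV.3.1]{Ogu18}. It is finite over the ordinary fibre product, and its log structure is trivial exactly on $U^{(k)}=U\times_Z\dots\times_ZU$. Logarithmic smoothness and logarithmic differentials are preserved by base change. Hence $\overline W\to Z$ is logarithmically smooth, and its sheaf of relative logarithmic differentials is the direct sum of the $k$ pullbacks of $\Omega_f$.

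In particular $\overline W$ is logarithmically smooth over $\bC$, so $U^{(k)}\subset\overline W$ is a toroidal embedding. Choose a projective toroidal resolution $W\to\overline W$ whose boundary $\Sigma_W$ has simple normal crossings \cite[Section 2.5]{ADK13}, \cite[Section 5]{Niz06}. It is an isomorphism over $U^{(k)}$ and preserves logarithmic differentials. So $g\colon W\to Z$ is projective and toroidal with $\Omega_g=\bigoplus_jp_j^*\Omega_f$, which gives (1) and (2). Finally, $U^{(k)}$ is dense in $W$ and is smooth over $Z$ with geometrically irreducible generic fibre. So $W$ is irreducible and $g$ is a contraction.
\end{proof}

\begin{defn}[Toroidal family]\label{def:family}
A \emph{toroidal family} over a smooth variety $T$ is a toroidal contraction $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$, together with a contraction $Z\to T$ for which $(Z,\Sigma_Z)$ is log smooth over $T$.
\end{defn}

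By Remark \ref{basic}, $(X,\Sigma_X)$ is then log smooth over $T$. Dividing both sheaves in Definition \ref{def:toroidal} by the pullback of $\Omega^1_T$, we see that each $f_t$ is a toroidal contraction of projective couples, with $\Omega_{f_t}=\Omega_f|_{X_t}$. In particular $\Lambda_{f_t}\sim(\Lambda_f)_t$.

The main point is the following extension statement. Note that $\Gamma$ does not depend on $k$.

\begin{prop}\label{extension}
Let $f$ be a toroidal family over an affine variety $T$, let $\Lambda=\Lambda_f$, and let $0\in T$ be a closed point. Let $A$ be a $\bQ$-divisor with $0\le A\le\Sigma_X$ and $\Supp A=\Sigma_X$, such that $\Lambda_0-A_0$ is big. Let $m\ge2$ be an integer with $mA$ integral.

Then there are a divisor $\Gamma$ on $Z$ and a section $0\ne\gamma\in H^0(Z_0,\Gamma_0)$ with the following property. For all $k\ge1$ and all $s_1,\dots,s_k\in H^0(X_0,m(\Lambda_0-A_0))$, the product $s_1\cdots s_k\cdot f_0^*\gamma$ is the restriction of an element of
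\[
H^0\bigl(X,\,mk(\Lambda-A^h)+f^*\Gamma\bigr).
\]
\end{prop}

\begin{proof}
Choose a very ample divisor $H$ on $Z$ such that $\Gamma=m(K_Z+\Sigma_Z)+H$ has a nonzero section $\gamma$ on $Z_0$. Fix $k$ and $s_1,\dots,s_k$, and take $g\colon W\to Z$ and the $p_j$ from Lemma \ref{powers}. Then $g$ is again a toroidal family over $T$.

\step{1} We extend the exterior product of the $s_j$ from $W_0$ to $W$. For a general $H'\in|H|$, put
\[
M=m\sum_jp_j^*\Lambda+g^*\Gamma,\qquad
G=\Sigma_W\wedge\sum_jp_j^*A,\qquad
\Delta=\Sigma_W-G+\tfrac1m\,g^*H' .
\]
By Bertini's theorem on $W_0$ and its strata, $(W,\Sigma_W+g^*H')$ is a couple, log smooth over $T$, above a neighbourhood of $0$. Since $\Supp G=\Sigma_W$, the coefficients of $\Delta$ there lie in $[0,1)$. The divisor $m\Delta$ is integral, and Lemma \ref{powers}(2) gives
\begin{equation}\label{eq:adjoint}
m(K_W+\Delta)\sim M-mG\ \ge\ m\sum_jp_j^*(\Lambda-A)+g^*\Gamma ,
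\end{equation}
where the two sides of the inequality differ by a divisor supported on $\Sigma_W$.

The right-hand side is big on $W_0$. Indeed, $\Lambda_0-A_0$ is the sum of an ample and an effective $\bQ$-divisor, the map $W_0\to X_0^k$ is birational onto its image, each $p_j\colon W_0\to X_0$ is surjective, and $\Gamma_0$ has a nonzero section. So Theorem \ref{hmx} applies to $(W,\Delta)$ near $0$. By Grauert's theorem, and because $T$ is affine, the restriction map
\[
H^0(W,M-mG)\longrightarrow H^0(W_0,M_0-mG_0)
\]
is surjective. By \eqref{eq:adjoint}, the section $p_1^*s_1\cdots p_k^*s_k\cdot g_0^*\gamma$ belongs to the target. Let $\sigma\in H^0(W,M-mG)$ be an extension of it.

\step{2} We restrict $\sigma$ to the diagonal. The diagonal of $U=X\setminus\Sigma_X$ defines a rational map $\delta\colon X\bir W$ over $Z$, with $p_j\delta=\mathrm{id}$ for all $j$. Since $X$ is smooth and $g$ is proper, $\delta$ is defined outside codimension two. So $\sigma$, viewed as a section of $M$, pulls back to
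\[
\tau=\delta^*\sigma\in H^0(X,\,mk\Lambda+f^*\Gamma).
\]
This section agrees with $s_1\cdots s_k\cdot f_0^*\gamma$ on $U\cap X_0$, hence on $X_0$.

It remains to show that $\tau$ vanishes along $mkA^h$. For this we may work over $Z^\circ=Z\setminus\Sigma_Z$. Let $V$ be the ordinary $k$-th fibre power of $f^{-1}(Z^\circ)$ over $Z^\circ$, with projections $q_j$. By Remark \ref{basic}(1), $V$ is smooth and $\sum_jq_j^*\Sigma_X$ is reduced, so the coefficients of $\sum_jq_j^*A$ are at most $1$. Hence the proper birational morphism $g^{-1}(Z^\circ)\to V$ pushes $G$ forward to $\sum_jq_j^*A$. As $M$ is pulled back from $V$, the section $\sigma$ descends to a section on $V$ vanishing along $m\sum_jq_j^*A$. Its restriction to the diagonal is $\tau$, which therefore vanishes along $mkA$ over $Z^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
We may assume that $T$ is affine. Let $0,t\in T$ be any two closed points, let $n=\dim X_0$, and suppose that $0<v<\vol(X_0,\Lambda_0-A_0)$. By symmetry it is enough to prove that $\vol(X_t,\Lambda_t-A_t)\ge v$.

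By continuity of the volume, there is a $\bQ$-divisor $A'$ with $A\le A'\le\Sigma_X$, $\Supp A'=\Sigma_X$ and $\vol(X_0,\Lambda_0-A'_0)>v$. Write $\nu^*(\Lambda_0-A'_0)=N+E$ as in Theorem \ref{fujita}. Fix $m\ge2$ such that $mA'$ and $mE$ are integral and $mN$ is very ample. For $k\gg0$ the map $H^0(mN)^{\otimes k}\to H^0(mkN)$ is onto. So for $k\gg0$ the $k$-fold products of sections of $m(\Lambda_0-A'_0)$ span a space of dimension at least $v(mk)^n/n!$.

Apply Proposition \ref{extension} to $A'$, and put $L=\Lambda-(A')^h$. For $k\gg0$ we obtain at least $v(mk)^n/n!$ sections of $mkL+f^*\Gamma$ on $X$ that are linearly independent on $X_0$. They remain independent on nearby fibres. By upper semicontinuity of $h^0$, the resulting lower bound holds on every fibre:
\[
h^0\bigl(X_t,\,mkL_t+f_t^*\Gamma_t\bigr)\ge v\,(mk)^n/n!\qquad\text{for }k\gg0 .
\]
The fixed twist $f_t^*\Gamma_t$ changes the left-hand side by $O(k^{n-1})$. Since $(A')^h\ge A$, we conclude that $\vol(X_t,\Lambda_t-A_t)\ge\vol(X_t,L_t)\ge v$.
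\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first recall the boundedness hypothesis.

\begin{defn}[{\cite[Definition 5.1]{Fan25}}]\label{def:bdd}
Consider families of the following kind: normal varieties $X$ and $Z$, projective over a variety $T$; a dominant rational map $f\colon X\bir Z$ over $T$; and a foliated triple $(X,\CF,B)$ with $\CF$ induced by $f$ and $B$ reduced.

A set $\CS$ of foliated triples is \emph{birationally bounded by algebraically integrable families} if there is a finite list of such families with the following property. For each $(Y,\CG,C)\in\CS$ one can choose a family in the list, a closed point $t\in T$ and a birational map $\phi\colon Y\bir X_t$, such that
\begin{enumerate}
\item $X_t$ and $Z_t$ are normal varieties, and $f$ restricts to a dominant rational map $f_t\colon X_t\bir Z_t$;
\item the foliation $\CF_t$ induced by $f_t$ and the restriction $B_t$ of $B$ form a foliated triple $(X_t,\CF_t,B_t)$;
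\item $\phi_*\CG=\CF_t$, and $\Supp B_t$ contains $\Supp\phi_*C$ and all $\phi^{-1}$-exceptional divisors.
\end{enumerate}
We call the chosen point $t$ the \emph{parameter} of the triple.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. We may assume that $0\in I$. A finite union of DCC sets satisfies the DCC, so we may also assume that there is only one family.

\step{1} We reduce to a toroidal family. Among the closed subsets of $T$ over which the volumes of the triples violate the DCC, choose a minimal one. Restrict the family and $\CS$ to it, and call it $T$ again. By minimality, $T$ is irreducible, the parameters are dense in it, and the DCC still fails over every nonempty open subset. So we may shrink $T$ freely.

The fibres $X_t$ and $Z_t$ are integral for a dense set of $t$. By generic flatness and the constructibility of geometric integrality, we may assume that $X$ and $Z$ are flat over $T$ with integral fibres. They are then varieties, possibly not normal. By conditions (1) and (2) at the parameters, $f$ is still a dominant rational map and $B$ is a proper closed subset.

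Take a resolution $\widetilde X\to X$ on which $f$ becomes a morphism, and let $\widetilde X\to\widetilde Z\to Z$ be the Stein factorization. Apply Theorem \ref{adk} to $\widetilde X\to\widetilde Z$ and to the union of the preimage of $B$ with the locus where $\widetilde X\to X$ is not an isomorphism. We get a toroidal contraction $f'\colon(X',\Sigma_{X'})\to(Z',\Sigma_{Z'})$, such that $Z'\to Z$ is generically finite and $X'\setminus\Sigma_{X'}$ is an open subset of $X\setminus B$.

By generic smoothness we may assume that $T$ is smooth and that both couples are log smooth over $T$. Then $X'_t\setminus\Sigma_{X'_t}$ is dense in $X'_t$ and open in $X_t\setminus B_t$. In particular $X'_t$ and its image $Z'_t$ are irreducible, so $f'$ is a toroidal family. The surjection $Z'_t\to Z_t$ is generically finite for dimension reasons, so $f'_t$ and $f_t$ induce the same foliation. By condition (3), every triple with parameter $t$ is modelled on $f'_t$. From now on we write $f\colon X\to Z$ for $f'$.

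The Stein factorizations of the strata of $\Sigma_X$ over $T$ are finite \'etale over $T$. Pass to a connected finite \'etale cover of $T$ that splits all of them, and lift the parameters. Then every stratum has irreducible fibres over $T$.

\step{2} We show that $\CV(f_t,I)$ does not depend on $t$. The map $S\mapsto S_t$ is a bijection from the strata of $\Sigma_X$ to those of $\Sigma_{X_t}$, and it respects containment in boundary components. Matching centres and weights (Notation \ref{monomial}) gives a bijection $E\mapsto E_t$ from the toroidal divisors over $X$ to those over $X_t$. It preserves horizontality: by Remark \ref{basic}(1), a toroidal divisor is horizontal exactly when its weight vanishes at all components of $f^{-1}(\Sigma_Z)$. So the markings of $f_t$ are the sets
\[
\bc_t=\{(E^1_t,c_1),\dots,(E^b_t,c_b)\},
\]
where $E^1,\dots,E^b$ are distinct horizontal toroidal divisors over $X$ and $c_i\in I\cap[0,1]$.

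Fix such $E^i$ and $c_i$. Let $\pi\colon X'\to X$ be a sequence of blow-ups of strata on which all the $E^i$ appear. By Remark \ref{basic}(2), $f\pi$ is a toroidal family with $\Lambda_{f\pi}=\pi^*\Lambda_f$, and $\pi_t\colon(X'_t,\Sigma_{X'_t})\to(X_t,\Sigma_{X_t})$ is birational and crepant.

Let $S$ be the centre of $E^i$ on $X$. Each component of the nonempty smooth divisor $E^i|_{X'_t}$ is toroidal over $X_t$. Its weight is $w(E^i)$, as one sees by restricting to $X'_t$ the pullbacks of the components of $\Sigma_X$. Its centre is therefore a stratum of the same codimension as $S_t$, and it lies in $S_t$, so it equals $S_t$. Thus $E^i|_{X'_t}=E^i_t$. With $A=\sum_i(1-c_i)E^i$, it follows that
\[
R_m(\bc_t)=H^0\bigl(X'_t,\,m(\Lambda_{f\pi}-A)_t\bigr)\qquad\text{for all }m\text{ and }t.
\]
By Theorem \ref{inv}, $\vol(\bc_t)$ does not depend on $t$. Hence neither does $\CV(f_t,I)$.

\step{3} Fix a closed point $0\in T$. By Step 1 and Lemma \ref{sections}, the volume of a triple with parameter $t$ lies in $\CV(f_t,I)$, which equals $\CV(f_0,I)$ by Step 2. This set satisfies the DCC by Proposition \ref{fixed}, a contradiction.
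\end{proof}

\end{document}
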